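\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\en}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The fractional monotonicity formula under a lower Ricci curvature bound}
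\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caselli, Florit-Simon and Serra proved a monotonicity formula for stationary points of $[u]^2_{H^{s/2}(M)}+\int_M F(u)\,dV$, $F\ge0$, on a closed Riemannian manifold. It holds below the injectivity radius, with an error depending on the sectional curvature. For $s\in(0,1)$ we prove a version that needs only lower bounds on the Ricci curvature and on the volume of one ball. It applies to all bounded stationary points, and thus to all nonlocal $s$-minimal surfaces. The error is controlled by the drop of the Bishop--Gromov ratio, and grows more slowly than any power of the ratio of the radii.

We also show that for $n\ge4$ the error cannot be bounded independently of the radii, and that the result is false for every $s\in(1,2)$ and $n\ge2$. Both counterexamples come from an $h$-principle for stationary points of the fractional Sobolev energy.
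\end{abstract}

\tableofcontents

\section{Introduction}

Much of the regularity and compactness theory for nonlocal minimal surfaces and fractional phase transitions rests on a monotonicity formula, which bounds the energy at small scales by the energy at a fixed scale. This article studies how much control on the ambient geometry such a bound requires.

Let $(M^n,g)$ be a closed, connected Riemannian manifold with $n\ge2$, and let $s\in(0,2)$. Given $u\in H^{s/2}(M)$, let $U$ be its Caffarelli--Silvestre extension \cite{CS}, the finite energy solution of $\dive(z^{1-s}\nabla U)=0$ in $M\times(0,\infty)$ with trace $u$. As shown in \cite{CFS},
\[
[u]^2_{H^{s/2}(M)}=2\int_M u\,(-\Delta)^{s/2}u\,dV=\int|\nabla U|^2\,d\mm,\qquad d\mm:=2\beta_s z^{1-s}\,dV\,dz,
\]
where $\beta_s=2^{s-1}\Gamma(s/2)/\Gamma(1-s/2)$. For a smooth potential $F\ge0$ we consider
\[
\mathcal E(u)=[u]^2_{H^{s/2}(M)}+\int_M F(u)\,dV .
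\]

\begin{definition}
A function $u$ with $\mathcal E(u)<\infty$ is \emph{stationary} if $\frac{d}{dt}\big|_{t=0}\mathcal E(u\circ\psi^t)=0$ for the flow $\psi^t$ of every smooth vector field on $M$. Its \emph{energy measure} on $M\times[0,\infty)$ is
\[
d\en:=|\nabla U|^2\,d\mm+F(u)\,dV\big|_{\{z=0\}} .
\]
When $s\in(0,1)$, $F\equiv0$ and $\chi_E-\chi_{E^c}$ is stationary, $\partial E$ is called an \emph{$s$-minimal surface}.
\end{definition}

For $p\in M$ put $\rho=(d(p,\cdot)^2+z^2)^{1/2}$ and $\tB_R(p)=\{\rho<R,\ z\ge0\}$, and define
\[
\Phi_p(R):=\frac{\en(\tB_R(p))}{R^{n-s}},\qquad
D_p(R):=\frac{s}{R^{n-s+1}}\int_{B_R(p)}F(u)\,dV+\frac{4\beta_s}{R^{n-s}}\int_{\{\rho=R,\,z>0\}}z^{1-s}\langle\nabla U,\nabla\rho\rangle^2\,d\mathcal H^n .
\]
By the coarea formula, $\Phi_p$ is locally absolutely continuous. On $\R^n$ one has $\Phi_p'=D_p\ge0$. This goes back to Caffarelli, Roquejoffre and Savin \cite{CRS}, Cabr\'e and Cinti \cite{CC}, and Millot, Sire and Wang \cite{MSW}; see \cite{DSVV} for a recent variant for almost minimizers. On a manifold, Caselli, Florit-Simon and Serra \cite{CFS} proved\footnote{We normalize $\Phi_p$ and $D_p$ so that $\en$ has total mass $\mathcal E(u)$. The proof in \cite{CFS} uses a bound on the absolute value of the sectional curvature.}
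\begin{equation}\label{eq:old}
\Phi_p'(R)\ge D_p(R)-C\sqrt K\,\Phi_p(R)\qquad\text{if }R<\inj_M(p)/4\ \text{ and }\ |\mathrm{Sec}|\le K\text{ in }B_R(p),
\end{equation}
as a tool for their proof of the nonlocal Yau conjecture \cite{CFSYau}.

For $s\in(0,1)$, which is the whole range of $s$-minimal surfaces, we remove both the sectional curvature and the injectivity radius. We only assume
\begin{equation}\label{eq:A}
\Ric\ge-(n-1)K\quad\text{with }K\in[0,1],\qquad |B_1(p)|\ge v>0 .
\end{equation}
Let $V_K(r)$ be the volume of a ball of radius $r$ in the simply connected space of constant curvature $-K$. The Bishop--Gromov ratio $\V_q(r):=|B_r(q)|/V_K(r)$ is nonincreasing and at most $1$. The place of the curvature in \eqref{eq:old} is taken by
\[
\ep(q,r):=Kr^2+\V_q(4r)-\V_q(8r).
\]

\begin{theorem}[\textbf{Monotonicity formula}]\label{thm:main}
Let $s\in(0,1)$ and $\gamma=(1-s)^2/96$, and assume \eqref{eq:A}. Let $u$ be a bounded stationary point of $\mathcal E$, and put $\tau=\|u\|^2_{L^\infty}$. There is $C=C(n,s,v)$ such that, for all $0<r<R\le1/8$,
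\begin{equation}\label{eq:main}
\int_r^R|\Phi_p'-D_p|\,dt\le\big(e^{CS(r,R)}-1\big)\big(\Phi_p(8R)+\tau\big),\qquad
S(r,R):=\sum_{i\ge0,\ 2^{-i}R>r}\ep(p,2^{-i}R)^\gamma .
\end{equation}
In particular, for all $0<r<R\le1$,
\begin{equation}\label{eq:growth}
\Phi_p(r)\le C\exp\Big(C\big(\log\tfrac Rr\big)^{1-\gamma}\Big)\big(\Phi_p(R)+\tau\big).
\end{equation}
Moreover, there is $\delta=\delta(n,s)>0$ such that, if
\begin{equation}\label{eq:AE}
K\le\delta\qquad\text{and}\qquad\V_q(1)\ge1-\delta\quad\text{for all }q\in B_1(p),
\end{equation}
then \eqref{eq:main} and \eqref{eq:growth} hold with $\tau=0$ for every stationary point, bounded or not.
\end{theorem}

For example, the energy of an $s$-minimal surface $\partial E$ in $\tB_r(p)$ is at most $C(n,s,v,\alpha)\,r^{n-s-\alpha}(1+\mathrm{Per}_s(E))$ for all $\alpha>0$ and $r\le1$, where $\mathrm{Per}_s(E)=[\chi_E]^2_{H^{s/2}(M)}$. No stability or regularity is assumed. If the injectivity radius of $M$ is also bounded below, the $C^{1/2}$ charts of Anderson and Cheeger \cite{AC} give $\ep(p,r)\le Cr^{1/2}$. Then $S(r,R)\le CR^{\gamma/2}$ uniformly in $r$, still with no bound on the sectional curvature. For classical minimal hypersurfaces under lower Ricci bounds, see Ding \cite{Ding}.

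One would like to have \eqref{eq:growth} without the exponential factor, and for all $s\in(0,2)$. Both improvements are false.

\begin{theorem}[\textbf{Counterexamples}]\label{thm:sharp}
Let $\delta>0$ and $F\equiv0$. In each of the following cases there are a closed $n$-manifold with $\Ric\ge0$, a point $p$ satisfying \eqref{eq:AE} with $K=0$, and a nonconstant continuous stationary point $u$ with the stated property.
\begin{itemize}
\item[(i)] For $n\ge4$, $s\in(0,2)$ and $r=e^{-L}$ with $L$ any large integer,
\[
\Phi_p(r)\ge\exp\Big(c\big(\log\tfrac1r\big)^{1/2}\Big)\big(\Phi_p(1)+\|u\|_{L^\infty}^2\big),\qquad c=c(n,s,\delta)>0 .
\]
\item[(ii)] For $n\ge2$, $s\in(1,2)$ and any $r\in(0,1)$,
\[
\Phi_p(r)\ge c\,r^{s-2}\big(\Phi_p(1)+\|u\|_{L^\infty}^2\big),\qquad c=c(n)>0 .
\]
\end{itemize}
\end{theorem}

The examples are produced by the next result. For a symmetric $2$-tensor $Q$ we write $\T(Q):=(\tr Q)\,g-sQ$.

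\begin{theorem}[\textbf{$h$-principle}]\label{thm:h}
Let $s\in(0,2)$ and $F\equiv0$. Let $Q\ge0$ be a smooth symmetric $2$-tensor on $M$ with $\dive\T(Q)=0$. Then there are continuous stationary points $u_k$, with $\|u_k\|_{L^\infty}\to0$, whose energy measures converge in duality with $C_c(M\times[0,\infty))$ to $\tr Q\,dV|_{\{z=0\}}$.
\end{theorem}

\begin{remark}
The volume bound in Theorem \ref{thm:main} is also needed. On a flat torus with one side of length $r$ and the others of length $2$, Theorem \ref{thm:h} with $Q=g$ gives stationary points with $\Phi_p(r)\asymp r^s$ and $\Phi_p(1)+\tau\asymp r$.

We do not settle whether \eqref{eq:growth} holds for $s=1$, or whether $\tau$ is needed in the absence of \eqref{eq:AE}. For $n\ge4$ the best power of the logarithm lies between $1/2$ and $1-\gamma$, and we do not determine it. Our examples are continuous functions, so they do not decide whether the exponential factor is needed for $s$-minimal surfaces.
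\end{remark}

\subsection{Overview of the proofs}

Formula \eqref{eq:old} is obtained by varying $u$ along $\nabla d^2/2$, where $d=d(p,\cdot)$. Following Cheeger and Colding \cite{ChCo96}, we replace $d^2/2$ by a function $f$ with $\Delta f\approx n$. The error is then the integral of $|\nabla^2f-g|$ against the energy. This Hessian is small only in $L^2$, whereas the energy density is only in $L^1$.

In Section \ref{sec:hess} we show that such Hessians can be integrated against any measure with $\mu(B_r)\le r^{n-\sigma}$ for some $\sigma<1$. It remains to prove this Morrey bound for the energy, which we do in Section \ref{sec:mono} by blow-up. When the energy is much larger than $\|u\|^2_{L^\infty}$, the stress tensor is uniformly elliptic in an averaged sense. Since $s<1$, it even satisfies a condition of Cordes type \cite{Cordes}. This yields a reverse H\"older inequality through Bochner's formula, where only the Ricci curvature appears.

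Section \ref{sec:ex} is independent of the rest. Theorem \ref{thm:h} is proved by an iteration modelled on that of Nash \cite{Nash}. Convex integration for a closely related nonlinearity, in the presence of a pressure, was developed for the SQG equation in \cite{BSV,CKL}. The metrics in Theorem \ref{thm:sharp}(i) have slowly varying cross sections, as in the examples of Colding and Naber \cite{CN}.

\section{Preliminary estimates}

\subsection{Inner variations}

Let $u$ be stationary. Let $Y$ be a smooth, compactly supported vector field on $M\times[0,\infty)$ whose vertical component $Y^z$ vanishes on $\{z=0\}$. Then
\begin{equation}\label{eq:stat}
\int\Big[\Big(\dive Y+(1-s)\frac{Y^z}{z}\Big)|\nabla U|^2-2\langle\nabla_{\nabla U}Y,\nabla U\rangle\Big]d\mm+\int_MF(u)\dive_MY\,dV=0 ;
\end{equation}
see \cite[Section 3.3]{CFS}. Indeed, the left-hand side is the derivative of the extended energy along the flow of $Y$, and this energy dominates that of the trace, with equality at time zero.

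Rescaling the metric, or multiplying $u$ by a constant, preserves stationarity if $F$ is changed accordingly. The quantities $\Phi$ and $\int|\Phi'-D|\,dt$ are invariant under the first operation.

\begin{lemma}\label{lem:poh}
Let $X$ be a smooth vector field near $\overline B_1(p)$, and let $d=d(p,\cdot)$. Then
\[
\int_{1/2}^1|\Phi_p'-D_p|\,dt\le C(n)\int_{\tB_1(p)}\big(|\nabla X-\mathrm{Id}|+|X-d\nabla d|\big)\,d\en .
\]
\end{lemma}

\begin{proof}
Put $Z=X+z\partial_z$ and $\zeta=\eta(\rho)$, where $\eta$ is smooth, constant near $0$ and supported in $[0,1)$. We may take $Y=\zeta Z$ in \eqref{eq:stat}, by approximating $d^2$ with smooth functions whose gradients converge boundedly almost everywhere. This gives
\[
\Big|\int\big((n-s)\zeta+Z\zeta\big)d\en+s\int_M\zeta F(u)\,dV-2\int(ZU)\langle\nabla\zeta,\nabla U\rangle\,d\mm\Big|\le C\int|\zeta|\,|\nabla X-\mathrm{Id}|\,d\en .
\]
Write $Z=\rho\nabla\rho+(X-d\nabla d)$, and let $\eta$ tend to the characteristic function of $[0,t]$. For almost every $t<1$ we obtain
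\[
t^{n-s+1}|D_p(t)-\Phi_p'(t)|\le C\int_{\tB_t(p)}|\nabla X-\mathrm{Id}|\,d\en+C\frac{d}{dt}\int_{\tB_t(p)}|X-d\nabla d|\,d\en .
\]
Now integrate over $(1/2,1)$.
\end{proof}

On a fixed manifold, the choice $X=d\nabla d$ gives $\Phi_q(r/2)\le(1+C_Mr^2)\Phi_q(r)$ for all $q$ and all small $r$. We will only use the qualitative consequence
\begin{equation}\label{eq:finite}
\sup_{q\in M,\ r>0}\Phi_q(r)<\infty .
\end{equation}

\subsection{Consequences of the lower Ricci bound}

From here to the end of Section \ref{sec:mono} we assume $s\in(0,1)$ and \eqref{eq:A}. We write $B_r=B_r(p)$, and $C$ depends only on $n,s,v$ unless otherwise stated. Tensors and matrices carry the Hilbert--Schmidt norm. We fix
\[
\sigma=\frac{1+s}{2},\qquad a=\frac{1-\sigma}{2},\qquad m=n-2+a,\qquad\text{so that}\quad\gamma=\frac{a^2}{6},\quad n-1-\sigma=m+a .
\]
By Bishop--Gromov, \eqref{eq:A} is inherited, with $c(n)v$ in place of $v$, when a ball $B_r(q)$ with $q\in B_{10}$ and $r\le1$ is rescaled to unit size.

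We use the Poincar\'e inequality and the mean value inequality for subsolutions \cite{SC}. We also use the \emph{good cutoffs} of \cite[Theorem 6.33]{ChCo96}, that is, cutoffs $\chi$ between concentric balls of fixed radii with $|\nabla\chi|+|\Delta\chi|\le C$. The heat kernel $H$ of the semigroup $P_t=e^{t\Delta}$ satisfies \cite{LY,SC}
\begin{equation}\label{eq:heat}
\big(H+\sqrt t\,|\nabla_yH|+\sqrt t\,|\nabla_{y'}H|\big)(y,y',t)\le Ct^{-n/2}e^{-d(y,y')^2/(Ct)}\qquad(y\in B_{10},\ y'\in M,\ t\le2).
\end{equation}
For a measure $\mu\ge0$ on $M$ with an integrable density, we set
\[
\|\mu\|_\sigma:=\sup_{y\in M,\ r>0}r^{\sigma-n}\mu(B_r(y)).
\]

\begin{lemma}\label{lem:heat}
Let $\mu$ be supported in $B_{10}$, and let $T\in(0,1]$. Let $\phi$ and $w$ be Lipschitz functions on $M$, with $\Delta w$ a measure. Then
\begin{gather}
P_T\mu\le CT^{-\sigma/2}\|\mu\|_\sigma,\qquad\|P_T\mu\|_\sigma\le C\|\mu\|_\sigma,\label{eq:H1}\\
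\int|\phi-P_T\phi|\,d\mu\le CT^a\|\mu\|_\sigma\|\nabla\phi\|_{L^1},\label{eq:H2}\\
\int|\nabla w-\nabla P_Tw|\,d\mu\le CT^a\|\mu\|_\sigma\,|\Delta w|(M).\label{eq:H3}
\end{gather}
\end{lemma}

\begin{proof}
Summing over dyadic annuli, the integral of the right-hand side of \eqref{eq:heat} against $d\mu(y)$ is at most $Ct^{-\sigma/2}\|\mu\|_\sigma$. This gives the first bound in \eqref{eq:H1}, and the second one for radii $r\le\sqrt T$. For $r\ge\sqrt T$, integrate $P_T\mathbf 1_{B_r(y')}(y)\le Ce^{-d(y,y')^2/(Cr^2)}$ against $\mu$.

For \eqref{eq:H3}, differentiate $w-P_Tw=-\int_0^TP_t\Delta w\,dt$. For \eqref{eq:H2}, use the same identity for $\phi$ and integrate by parts once. In both cases one derivative falls on $H$, and $\int_0^Tt^{-(1+\sigma)/2}dt=T^a/a$.
\end{proof}

The next lemma is a quantitative form of the Cheeger--Colding approximation of the distance.

\begin{lemma}\label{lem:f}
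Let $d=d(p,\cdot)$ and $\ep=\ep(p,1)$. In $B_3$ we can write $d^2/2=f+w$, where $f$ is smooth,
\[
|\nabla f|+|\Delta f|+|\nabla\Delta f|+|w|+|\nabla w|\le C,\qquad|\Delta w|(B_3)\le C,\qquad
\int_{B_2}\big(|\nabla^2f-g|^2+|\nabla w|^2\big)dV\le C\ep .
\]
\end{lemma}

\begin{proof}
Take $\eta$ smooth and nonincreasing, with $\eta=1$ on $[0,4]$ and $\eta=0$ on $[8,\infty)$. By Laplacian comparison, $\nu:=\eta(d)\,(n\,dV-\Delta\frac{d^2}{2})$ is a measure with $\nu\ge-CK\,dV$. Since $t^{-n}V_K(t)$ is nondecreasing,
\[
\nu(M)=\int_M\big(n\eta(d)+d\,\eta'(d)\big)dV=\int_4^8\eta'(t)\,t^{n+1}\frac{d}{dt}\big(t^{-n}|B_t|\big)\,dt\le C\big(\V_p(4)-\V_p(8)\big).
\]
Hence $|\nu|(M)\le C\ep\le C$. Put $w=\int_0^1P_t\nu\,dt$ and $f=d^2/2-w$. Then $\Delta w=P_1\nu-\nu$, and by \eqref{eq:heat}
\[
\|w\|_{W^{1,1}}\le C\ep,\qquad|P_1\nu|+|\nabla P_1\nu|\le C\ep .
\]
In $B_4$ we have $\Delta f=n-P_1\nu$. So $f$ is smooth there, $\Delta|f|\ge-C$, and $\Delta|\nabla f|\ge-C(1+|\nabla f|)$ by Bochner's formula. The mean value inequality gives $|f|+|\nabla f|\le C$ in $B_3$, and the bounds for $w$ follow.

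Finally, $|\nabla f|^2-2f$ has $L^1(B_3)$ norm at most $C\ep$, because this expression vanishes for $d^2/2$. Bochner's formula gives $\Delta(|\nabla f|^2-2f)\ge2|\nabla^2f-g|^2-C\ep$ in $B_3$. We conclude by integrating against a good cutoff.
\end{proof}

\subsection{The stress tensor on \texorpdfstring{$M$}{M}}

Fix a smooth nonincreasing function $\chi_0(z)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define on $M$
\begin{equation}\label{eq:eA}
e:=F(u)+2\beta_s\int_0^2\chi_0\,z^{1-s}|\nabla U|^2dz,\qquad A:=4\beta_s\int_0^2\chi_0\,z^{1-s}\,d_MU\otimes d_MU\,dz,\qquad\mu_u:=\mathbf 1_{B_3}\,e\,dV .
\end{equation}
Note that $A\ge0$ and $\tr A\le2e$. We measure the concentration of the energy by
\[
N(q,r):=\sup\big\{(t/r)^{\sigma-s}\,\Phi_y(t)\ :\ y\in B_{3r}(q),\ 0<t\le4r\big\}.
\]

\begin{lemma}\label{lem:stress}
We have $\|\mu_u\|_\sigma\le CN(p,1)$. If $u$ is bounded, then for all Lipschitz vector fields $X$ and Lipschitz functions $\phi\ge0$ supported in $B_3$,
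\begin{gather}
\Big|\int_M\langle eg-A,\nabla X\rangle\,dV\Big|\le C\|u\|_{L^\infty}^2\|X\|_{L^1},\label{eq:I}\\
\int_M\phi\tr A\,dV\le s\int_M\phi\,e\,dV+C\|u\|_{L^\infty}^2\|\phi\|_{W^{1,1}} .\label{eq:II}
\end{gather}
\end{lemma}

\begin{proof}
The weight $z^{1-s}$ is log-concave, so Bochner's formula gives $\dive(z^{1-s}\nabla|\nabla U|^2)\ge-Cz^{1-s}|\nabla U|^2$. On the ball of radius $3z/4$ about $(y,z)$ the weight is comparable to a constant. The mean value inequality on the ball of radius $z/2$ therefore gives
\begin{equation}\label{eq:grad}
z^{1-s}|\nabla U(y,z)|^2\le Cz^{-1-s}\min\big\{\Phi_y(2z),\|u\|_{L^\infty}^2\big\}\qquad(y\in B_3,\ 0<z\le2),
\end{equation}
where for the second bound we also used Caccioppoli's inequality and $|U|\le\|u\|_{L^\infty}$. Thus for $y\in B_3$ and $r\le2$,
\[
\mu_u(B_r(y))\le\en(\tB_{2r}(y))+CN(p,1)\,r^n\int_r^2z^{-1-\sigma}dz\le CN(p,1)\,r^{n-\sigma}.
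\]
The bound for all other balls follows by covering.

For \eqref{eq:I}, take $Y=\chi_0X$ in \eqref{eq:stat} and bound the term containing $\chi_0'$ by \eqref{eq:grad}. For \eqref{eq:II}, take $Y=\phi\chi_0z\partial_z$. Since $(2-s)|\nabla U|^2-2U_z^2=2|d_MU|^2-s|\nabla U|^2$, we get
\[
\int\phi\chi_0\big(2|d_MU|^2-s|\nabla U|^2\big)d\mm\le3\int z\,|\nabla(\phi\chi_0)|\,|\nabla U|^2d\mm\le C\|u\|_{L^\infty}^2\|\phi\|_{W^{1,1}}\int_0^2z^{-s}dz .
\]
The last integral is finite because $s<1$, and \eqref{eq:II} follows since $F\ge0$.
\end{proof}

\section{Integrating Hessians against Morrey measures}\label{sec:hess}

\subsection{A covering by harmonic charts}

\begin{definition}
Let $\eta\in(0,1)$. An \emph{$\eta$-chart of radius $1$ at $q$} is a harmonic map $x=(x^1,\dots,x^n):B_8(q)\to\R^n$ with $x(q)=0$ such that, setting $G=(\langle\nabla x^i,\nabla x^l\rangle)_{il}$,
\[
|\nabla x^i|\le C(n),\qquad\int_{B_8(q)}\big(|G-I|+|\nabla G|^2\big)dV\le\eta,\qquad|x(y)-x(y')|\ge c(n)\,d(y,y')^{1+\eta}.
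\]
A map $x$ is an \emph{$\eta$-chart of radius $\ell$} if $x/\ell$ is an $\eta$-chart of radius $1$ for the metric $\ell^{-2}g$.
\end{definition}

We use the structure theory of noncollapsed manifolds through the following known statement.

\begin{theorem}[\cite{ChCo96,ChCo97,CJN,Colding}]\label{thm:CJN}
Assume \eqref{eq:A}. For $r\in(0,1)$, let $\Sigma_r$ be the set of points of $B_2$ at which, for some $\ell\le r$, there is no $\eta$-chart of radius $\ell$. Then $\Sigma_r$ can be covered by $C(n,v,\eta)\,r^{2-n}$ balls of radius $r$.
\end{theorem}

Let us indicate where the pieces are found. By \cite[Theorem 1.7]{CJN}, for each $\epsilon>0$, every point outside $C_\epsilon r^{2-n}$ balls of radius $r$ is the center of an $(n-1,\epsilon)$-symmetric ball of radius at least $r/\epsilon$. For small $\epsilon$ this ball is Gromov--Hausdorff close to a Euclidean one, since noncollapsed limits have no singularities of codimension one \cite{ChCo97}. The same then holds for all smaller concentric balls, by Bishop--Gromov and volume convergence and rigidity \cite{Colding}. Such balls carry harmonic splitting maps \cite{ChCo96}, and these maps are bi-H\"older by \cite[Theorem 7.10]{CJN}.

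The matrix $G$ of a chart need not be pointwise close to $I$. We deal with this by covering the bad set again and iterating.

\begin{lemma}\label{lem:cover}
For some $\eta=\eta(n,s,v)\le a/n$ there are $\eta$-charts $x_j$ at points $q_j\in B_2$, with radii $\frac1{16}\ge\ell_1\ge\ell_2\ge\dots$ and matrices $G_j$, and Lipschitz functions $0\le\xi_j\le1$, such that:
\begin{itemize}
\item[(i)] $\sum_j\ell_j^m\le C$, and at almost every point of $B_2$ some $\xi_j$ equals $1$;
\item[(ii)] $\xi_j$ is supported in $B_{2\ell_j}(q_j)\cap\{|G_j-I|\le a\}$, and $|\nabla\xi_j|\le C(\ell_j^{-1}+|\nabla G_j|)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Consider an $\eta$-chart of radius $\ell\le1$ at $q\in B_2$, and a set $E\subset B_\ell(q)$ on which $|G-I|>a/2$. We claim that, for small $\eta$, the set $E$ is covered by balls centered in $E$ whose radii satisfy $\sum r_i^m\le\ell^m/2$.

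By scaling, let $\ell=1$. Suppose that $y\in B_1(q)$ satisfies $\int_{B_r(y)}|\nabla G|^2\le\sqrt\eta\,r^m$ for all $r\le1$. Applying the Poincar\'e inequality on the balls $B_{2^{-i}}(y)$ and summing, we get
\[
|G(y)-I|\le C\eta+C\eta^{1/4}\sum_{i\ge0}2^{-ia/2}\le a/2 .
\]
Hence each $y\in E$ has a radius $r\le1$ with $\int_{B_r(y)}|\nabla G|^2>\sqrt\eta\,r^m$. Vitali's lemma gives a cover with $\sum r_i^m\le5^m\sqrt\eta\le1/2$.

\textbf{Step 2.} Fix such an $\eta$. Up to a null set, $B_2$ is the union of $E_4=B_2\setminus\Sigma_{2^{-4}}$ and of $E_i=\Sigma_{2^{1-i}}\setminus\Sigma_{2^{-i}}$, $i\ge5$. By Theorem \ref{thm:CJN}, $E_i$ is covered by $C2^{i(n-2)}$ balls of radius $2^{-i}$ centered in $E_i$. Choose a chart for each ball. By Step 1, the points of $E_i$ in that ball at which $|G-I|>a/2$ are covered by smaller balls centered in $E_i$. These have charts too, so we can repeat.

The sum of the $m$-th powers of the radii is at least halved in each generation. So the points that remain bad forever form a null set, and the sum over all the balls is at most $C\sum_i2^{-ia}$. Finally, let $\xi_j$ be the product of a cutoff between $B_{\ell_j}(q_j)$ and $B_{2\ell_j}(q_j)$ and a cutoff in the variable $|G_j-I|$.
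\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:hess}
Let $L\ge1$, and let $h$ be one of the following functions on $B_3$:
\begin{itemize}
\item[(i)] $h=|\nabla w|$, where $|w|+|\nabla w|\le L$ and $|\Delta w|(B_3)\le L$;
\item[(ii)] $h=|\nabla^2f-\theta g|$, where $\theta\in[0,1]$, $f$ is smooth and $|\nabla f|+|\Delta f|+|\nabla\Delta f|\le L$.
\end{itemize}
Let $0\le\xi\le1$ be $L$-Lipschitz and vanish outside $B_2$. Then, for all $\mu$ supported in $\overline B_3$ and $T\in(0,1]$,
\begin{equation}\label{eq:tame}
\int|\xi h-P_T(\xi h)|\,d\mu\le CT^{2\gamma}\|\mu\|_\sigma ,
\end{equation}
where $C=C(n,s,v,L)$. Moreover $\|\xi h\|_{L^1}\le C$, and
\begin{equation}\label{eq:trace}
\int\xi h\,d\mu\le C\|\xi h\|_{L^1}^{2\gamma}\|\mu\|_\sigma .
\end{equation}
\end{proposition}

\begin{proof}
For $t\in(0,1]$ we construct Lipschitz functions $\phi_t$, vanishing outside $B_2$, such that
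\begin{equation}\label{eq:approx}
\|\phi_t\|_{W^{1,1}}\le Ct^{-2},\qquad\int|\xi h-\phi_t|\,d\mu'\le Ct^a\|\mu'\|_\sigma\quad\text{for every }\mu' .
\end{equation}

\textbf{Step 1.} Case (i). Suppose that $w$ is supported in $B_4$ and $\|w\|_{L^\infty}+|\Delta w|(M)\le C$. Then $\|\Delta P_tw\|_{L^2}\le C/t$ by the spectral theorem. By \eqref{eq:heat}, the integrated Bochner formula and \eqref{eq:H3},
\begin{equation}\label{eq:smooth}
|\nabla P_tw|\le Ct^{-1/2},\qquad\|\nabla^2P_tw\|_{L^2}\le C/t,\qquad\int_{B_4}|\nabla w-\nabla P_tw|\,d\mu'\le Ct^a\|\mu'\|_\sigma .
\end{equation}
In case (i) we multiply $w$ by a good cutoff between $B_2$ and $B_3$, and take $\phi_t=\xi|\nabla P_tw|$.

\textbf{Step 2.} Case (ii) in one chart. Take a chart $x=x_j$ from Lemma \ref{lem:cover} and rescale it to radius $1$. This replaces $f$, $\theta$, $h$, $\mu'$ by $f/\ell_j$, $\ell_j\theta$, $\ell_jh$, $\ell_j^{\sigma-n}\mu'$, and preserves the bounds on $f$ and the norm $\|\mu'\|_\sigma$. Put $x^0=f$ and $\mathcal R=\Ric+(n-1)g\ge0$. Bochner's formula, integrated against a good cutoff, gives
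\[
\int_{B_4(q_j)}\big(|\nabla^2x^i|^2+\mathcal R(\nabla x^i,\nabla x^i)\big)dV\le C\qquad(0\le i\le n).
\]
Let $\chi$ be a good cutoff between $B_2(q_j)$ and $B_4(q_j)$, and let $w^{il}=\chi\langle\nabla x^i,\nabla x^l\rangle$ for $0\le i,l\le n$. The polarized Bochner formula and the Cauchy--Schwarz inequality for $\mathcal R$ give $\|\Delta w^{il}\|_{L^1}\le C$. So \eqref{eq:smooth} applies to each $w^{il}$. For $1\le i,l\le n$ we have, in $B_2(q_j)$,
\[
Z^{il}:=\nabla^2f(\nabla x^i,\nabla x^l)=\tfrac12\big(\langle\nabla w^{0i},\nabla x^l\rangle+\langle\nabla w^{0l},\nabla x^i\rangle-\langle\nabla w^{il},\nabla f\rangle\big).
\]
Define $Z_t$ by replacing every $w$ with $P_tw$ on the right. Then $|Z_t|\le Ct^{-1/2}$ and $\|\nabla Z_t\|_{L^1(B_2(q_j))}\le C/t$. On the support of $\xi_j$ we have $h=|G_j^{-1/2}ZG_j^{-1/2}-\theta I|$, and we set
\[
h_{j,t}:=\xi_j\,\big|G_j^{-1/2}Z_tG_j^{-1/2}-\theta I\big| .
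\]
Using \eqref{eq:smooth} and returning to the original scale, we find
\[
\|h_{j,t}\|_{W^{1,1}}\le\frac Ct\,\ell_j^{m-a},\qquad\int|\xi_jh-h_{j,t}|\,d\mu'\le Ct^a\ell_j^{m+a}\|\mu'\|_\sigma,\qquad\int\xi_jh\,d\mu'\le C\ell_j^{m+a}\|\mu'\|_\sigma .
\]
The third bound follows from the second with $t=1$, since $Z_1$ is bounded.

\textbf{Step 3.} Case (ii). We have $h=\sup_j\xi_jh$ almost everywhere in $B_2$. Put $\phi_t=\xi\max_{\ell_j\ge t}h_{j,t}$, with $\phi_t=0$ if there is no such $j$. Then \eqref{eq:approx} follows from Step 2, because
\[
\sum_{\ell_j\ge t}\ell_j^{m-a}\le Ct^{-a}\qquad\text{and}\qquad t^a\sum_{\ell_j\ge t}\ell_j^{m+a}+\sum_{\ell_j<t}\ell_j^{m+a}\le Ct^a .
\]

\textbf{Step 4.} Conclusion. Apply \eqref{eq:approx} to $\mu$ and to $P_T\mu$, and use \eqref{eq:H1} and \eqref{eq:H2}:
\[
\int|\xi h-P_T(\xi h)|\,d\mu\le\int|\xi h-\phi_t|\,d(\mu+P_T\mu)+\int|\phi_t-P_T\phi_t|\,d\mu\le C(t^a+T^at^{-2})\|\mu\|_\sigma .
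\]
The choice $t=T^{a/3}$ gives \eqref{eq:tame}. The bound $\|\xi h\|_{L^1}\le C$ is \eqref{eq:approx} with $t=1$ and $\mu'=\mathbf 1_{B_2}dV$. Finally, \eqref{eq:tame} and \eqref{eq:H1} give $\int\xi h\,d\mu\le C(T^{2\gamma}+T^{-\sigma/2}\|\xi h\|_{L^1})\|\mu\|_\sigma$, and we take $T=\min\{1,\|\xi h\|_{L^1}\}$.
\end{proof}

\section{The monotonicity formula}\label{sec:mono}

\subsection{Two estimates at a single scale}

\begin{lemma}\label{lem:one}
For every stationary $u$, $q\in B_1$ and $r\le1/8$,
\[
\int_{r/2}^r|\Phi_q'-D_q|\,dt\le C\ep(q,r)^\gamma N(q,r).
\]
\end{lemma}

\begin{proof}
By scaling we may take $q=p$ and $r=1$. With $f,w$ from Lemma \ref{lem:f}, Lemma \ref{lem:poh} for $X=\nabla f$ gives
\begin{equation}\label{eq:err}
\int_{1/2}^1|\Phi_p'-D_p|\,dt\le C\int_{B_1}\big(|\nabla^2f-g|+|\nabla w|\big)\,d\mu_u .
\end{equation}
The integrand has $L^1(B_2)$ norm at most $C\ep(p,1)^{1/2}$. Now apply \eqref{eq:trace} and Lemma \ref{lem:stress}.
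\end{proof}

When $\|u\|^2_{L^\infty}$ is negligible, $N$ can be replaced by the energy itself. To avoid subsequences we fix a free ultrafilter on $\mathbb N$, and $\lim$ denotes the limit in $k$ along it.

\begin{lemma}\label{lem:high}
Let $(M_k,p_k)$ satisfy \eqref{eq:A} with $K_k\to0$. Let $u_k$ be stationary on $M_k$ for potentials $F_k\ge0$. Assume that $\|u_k\|_{L^\infty}\to0$ and $N_*:=\sup_kN(p_k,1)<\infty$. Then
\[
\lim\Phi_{p_k}(1/2)\le\lim\Phi_{p_k}(1)+C\big(\lim\ep(p_k,1)\big)^{1/2}\lim\Phi_{p_k}(4),
\]
where $C=C(n,s,v)$ does not depend on $N_*$.
\end{lemma}

\begin{proof}
We omit the index $k$ and write $\mu=\mu_u$. Constants that may depend on $N_*$ are called $C_*$. Thus $\|\mu\|_\sigma\le C_*$. The role of the $L^2$ norm of the limiting energy density is played by
\[
J(r):=\sup_{0<T\le1}\ \lim\|P_T(\mathbf 1_{B_r}\mu)\|_{L^2}.
\]
We first show that $J(3/2)$ is finite, and then bound $J(1)$ independently of $N_*$.

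\textbf{Step 1.} With the notation of Lemma \ref{lem:cover} (putting $\ell_j=0$ and $\xi_j=0$ if there are fewer than $j$ charts), we claim that for all $j$ and $T\in(0,1]$,
\begin{equation}\label{eq:chartL2}
\lim\|P_T(\xi_j\mu)\|_{L^2}^2\le C_*\lim\ell_j^{n-2\sigma}.
\end{equation}

If $\lim\ell_j=0$, the mass of $\xi_j\mu$ tends to zero and the claim follows from \eqref{eq:heat}. Otherwise, rescale the chart $x=x_j$ to radius $1$, and multiply $\mu$ and $A\,dV$ by $\ell_j^{\sigma-n}$. The errors in \eqref{eq:I} and \eqref{eq:II} still tend to zero. As the norm in \eqref{eq:chartL2} is nonincreasing in $T$, it suffices to bound its limit by $C_*$ for each fixed $T\le1$ in the new scale. Define compactly supported measures on $\R^n$ as the weak limits
\[
\nu=\lim x_\#(\xi_j\mu),\qquad\Theta^{il}=\lim x_\#\big(\xi_j\,(eg-A)(\nabla x^i,\nabla x^l)\,dV\big).
\]
On the support of $\xi_j$ we have $|G_j-I|\le a$, and the nonnegative matrix $A(\nabla x^i,\nabla x^l)$ has norm at most $(1+a)\tr A$. Use \eqref{eq:II} with $\phi=\xi_j\,\varphi\circ x$ for $0\le\varphi\in C_c^\infty(\R^n)$. We find that $E:=\Theta-\nu I$ satisfies
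\begin{equation}\label{eq:cordes}
|E|\le\big(a+(1+a)s\big)\nu\le\sigma\nu .
\end{equation}
Next, \eqref{eq:I} with $X=\xi_j\,(\varphi\circ x)\nabla x^i$ shows that $\dive\Theta$ is a measure, with
\[
|\dive\Theta|\le C\lambda,\qquad\lambda:=\lim x_\#\big(\mathbf 1_{B_2(q_j)}(1+|\nabla^2x|)\,\mu\big).
\]
By \eqref{eq:trace}, rescaled, $\int_{B_r(y)}|\nabla^2x|\,d\mu\le C_*r^{m+a}$ for $y\in B_2(q_j)$ and $r\le1$. The preimage under $x$ of a Euclidean ball of radius $r\le1$ has diameter at most $Cr^{1/(1+\eta)}$. Since $\eta\le a/m$, such a ball has $\lambda$-measure at most $C_*r^m$. As $m>n-2$, the convolution of $\lambda$ with the (positive) kernel of $(1-\Delta)^{-1}$ is bounded. Hence $\|\dive\Theta\|_{H^{-1}(\R^n)}\le C_*$.

The Fourier transform of $\nu$ is bounded by $C_*$, and
\[
|\widehat\nu(\zeta)|\le|\widehat E(\zeta)|+|\zeta|^{-1}\big|\widehat{\dive\Theta}(\zeta)\big| .
\]
Use the first bound for $|\zeta|\le1$ and the second for $|\zeta|>1$. For every Gaussian probability density $\Gamma$, Plancherel's theorem and \eqref{eq:cordes} give $\|\nu*\Gamma\|_{L^2}\le\sigma\|\nu*\Gamma\|_{L^2}+C_*$. Therefore $\|\nu\|_{L^2}\le C_*$. Since $x$ is Lipschitz, \eqref{eq:heat} now gives
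\[
\lim\|P_T(\xi_j\mu)\|_{L^2}^2=\lim\iint H(\cdot,\cdot,2T)\,d(\xi_j\mu)\,d(\xi_j\mu)\le C\iint T^{-n/2}e^{-|y-y'|^2/(CT)}\,d\nu(y)\,d\nu(y')\le C_* .
\]
This proves \eqref{eq:chartL2}.

\textbf{Step 2.} We show that $J(3/2)<\infty$.

A \emph{test sequence in $B_r$} is a sequence of smooth functions $\psi\ge0$, supported in $B_r$ and bounded in $C^1$, with $\|\psi\|_{L^2}\le1$. For $r<r'\le2$,
\begin{equation}\label{eq:dual}
J(r)\le\sup\Big\{\lim\int\psi\,d\mu\ :\ \psi\text{ a test sequence in }B_{r'}\Big\}.
\end{equation}
Indeed, $\|P_T(\mathbf 1_{B_r}\mu)\|_{L^2}=\int_{B_r}P_T\phi\,d\mu$ for some $\phi\ge0$ with $\|\phi\|_{L^2}=1$. For fixed $T$, multiplying $P_T\phi$ by a cutoff produces a test sequence.

Let $\psi$ be a test sequence in $B_2$, and put $\bar\xi_j=\xi_j\prod_{i<j}(1-\xi_i^2)$. Then $\sum_j\bar\xi_j^2\le\sum_j\bar\xi_j\xi_j=1$ almost everywhere in $B_2$. For fixed $j$, the functions $\psi\bar\xi_j$ are bounded in $W^{1,1}$. So \eqref{eq:H2} and \eqref{eq:chartL2}, with $T\to0$, give
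\[
\lim\int\psi\bar\xi_j\,\xi_j\,d\mu\le C_*\lim\big(\ell_j^{n/2-\sigma}\|\psi\bar\xi_j\|_{L^2}\big).
\]
We may sum over $j$ under the limit, since $\int\xi_j\,d\mu\le C_*\ell_j^{n-\sigma}\le C_*j^{-(n-\sigma)/m}$ and $n-\sigma>m$. As $n-2\sigma>m$, the Cauchy--Schwarz inequality yields $\lim\int\psi\,d\mu\le C_*$. By \eqref{eq:dual}, $J(3/2)\le C_*$.

\textbf{Step 3.} We prove the reverse H\"older inequality $J(1)\le C\lim\mu(B_2)$.

Let $1\le r<r+4\kappa\le3/2$, and let $\psi$ be a test sequence in $B_{r+\kappa}$. Put $f=-\int_0^1P_t\psi\,dt$, so that $\Delta f=\psi-P_1\psi$. By the spectral theorem, $\|\Delta f\|_{L^2}\le1$ and $\|\nabla f\|_{L^2}\le1$. Since $K_k\to0$, the integrated Bochner formula gives
\[
\lim\|\nabla^2f\|_{L^2}\le1 .
\]
By \eqref{eq:heat}, $P_1\psi\le C$ everywhere and $|\nabla f|\le C\kappa^{1-n}$ outside $B_{r+2\kappa}$. Let $\xi$ be a cutoff between $B_{r+2\kappa}$ and $B_{r+3\kappa}$, and put $\phi=\xi|\nabla^2f|$. Then \eqref{eq:I} with $X=\xi\nabla f$ gives
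\[
\lim\int\psi\,d\mu\le\lim\int\phi\tr A\,dV+C\kappa^{-n}\lim\mu(B_2).
\]
Proposition \ref{prop:hess} applies to $f$ with some $L$ independent of $k$. Hence $\int|\phi-P_T\phi|\,d\mu\le C'T^{2\gamma}$, with $C'$ independent of $k$ and $T$. Apply \eqref{eq:II} to the product of $P_T\phi$ and a cutoff between $B_{r+3\kappa}$ and $B_{r+4\kappa}$. Recalling that $\tr A\le2e$, we get
\[
\lim\int\phi\tr A\,dV\le s\lim\int_{B_{r+4\kappa}}P_T\phi\,d\mu+2C'T^{2\gamma}\le sJ(r+4\kappa)+2C'T^{2\gamma}.
\]
Letting $T\to0$ and using \eqref{eq:dual},
\[
J(r)\le sJ(r')+C(r'-r)^{-n}\lim\mu(B_2)\qquad\text{for }1\le r<r'\le3/2 .
\]
Iterate this along $r_i=(3-\theta^i)/2$, where $s<\theta^n<1$. Since $J(3/2)<\infty$, the claim follows.

\textbf{Step 4.} Conclusion. Let $h$ be the integrand on the right of \eqref{eq:err}, and let $\xi$ be a cutoff between $B_1$ and $B_2$. By \eqref{eq:tame},
\[
\lim\int_{B_1}h\,d\mu\le\lim\int_{B_1}P_T(\xi h)\,d\mu+C_*T^{2\gamma}\le J(1)\lim\|h\|_{L^2(B_2)}+C_*T^{2\gamma}.
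\]
Let $T\to0$. We conclude by \eqref{eq:err}, Lemma \ref{lem:f} and Step 3, since $D_p\ge0$ and $\mu(B_2)\le\en(\tB_4(p))$.
\end{proof}

\subsection{The Morrey bound and the proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:morrey}
In both cases of Theorem \ref{thm:main}, for all $q_0\in B_{1/2}$ and $0<r\le R\le1/2$,
\[
\Phi_{q_0}(r)\le C(R/r)^{\sigma-s}\big(\Phi_{q_0}(R)+\tau\big).
\]
\end{proposition}

\begin{proof}
Put $W=\en(\tB_R(q_0))+\tau R^{n-s}$, $\varrho(q)=(R-d(q,q_0))/4$, and
\[
\Lambda=\sup\big\{(\varrho(q)/t)^{n-\sigma}\,\en(\tB_t(q))\ :\ q\in B_R(q_0),\ 0<t\le\varrho(q)\big\}.
\]
By \eqref{eq:finite}, $\Lambda$ is finite. It suffices to prove $\Lambda\le CW$, and we may assume $\Lambda>0$. Choose $(q,t)$ at which the expression above is at least $\Lambda/2$, and write $\varrho=\varrho(q)$. Since $\varrho(y)\ge3\varrho/4$ on $B_\varrho(q)$,
\begin{equation}\label{eq:pick}
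\Phi_q(t)\ge\tfrac12\Lambda\varrho^{\sigma-n}t^{s-\sigma},\qquad N(q,r)\le C(t/r)^{\sigma-s}\Phi_q(t)\quad\text{for all }r\le\varrho/8 .
\end{equation}
Also $\Lambda\le2(\varrho/t)^{n-\sigma}W$, so we may assume $t\le\varrho/16$.

\textbf{Case 1:} \eqref{eq:AE} holds and $\tau=0$. Here $v$ can be taken dimensional, and $\ep(q,r)\le2\delta$ for $r\le1/8$. Sum Lemma \ref{lem:one} over the radii $2t,4t,\dots$ not exceeding $\varrho/8$. By \eqref{eq:pick},
\[
\Phi_q(t)\le C\varrho^{s-n}W+C\delta^\gamma\Phi_q(t).
\]
For small $\delta(n,s)$ the last term is absorbed, and the first inequality in \eqref{eq:pick} gives $\Lambda\le CW$.

\textbf{Case 2:} $\tau=\|u\|^2_{L^\infty}$. Suppose that $\Lambda/W\to\infty$ along a sequence of data with $n,s,v$ fixed. Then $\varrho/t\to\infty$, and $\tau/\Phi_q(t)\le2W/\Lambda\to0$ by \eqref{eq:pick}. Multiply $u$ by a constant so that $\Phi_q(t)=1$. Then $\|u\|_{L^\infty}\to0$. For $i\ge0$ put
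\[
b_i=\lim\Phi_q(2^it),\qquad\ep_i=\lim\ep(q,2^it).
\]
We have $2^{(s-n)i}\le b_i\le C2^{(s-\sigma)i}$. Moreover $\sum_i\ep_i\le1$, since $t\to0$ and the volume terms telescope. By \eqref{eq:pick}, Lemma \ref{lem:high} applies at each scale $2^it$, and gives
\[
b_{i-1}\le b_i+C\ep_i^{1/2}b_{i+2}\qquad(i\ge1).
\]
Since $b_i\to0$, it follows that $b_j\le C\sum_{i>j}\ep_i^{1/2}b_{i+2}$. Thus the finite, positive numbers $b^*_l=\sup_{j\ge l}2^{(\sigma-s)j}b_j$ satisfy $b_l^*\le Cb_l^*\sup_{i>l}\ep_i^{1/2}$. For large $l$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\le1/8$, apply Proposition \ref{prop:morrey} at the points of $B_{3r}$ with outer radius $4r$. This gives $N(p,r)\le C(\Phi_p(8r)+\tau)$. Put
\[
r_i=2^{-i}R,\qquad W_i=\Phi_p(8R)+\tau+\int_{r_i}^R|\Phi_p'-D_p|\,dt .
\]
Since $D_p\ge0$, we have $\Phi_p(t)+\tau\le8^nW_i$ for all $t\in[r_i,8R]$. Lemma \ref{lem:one} then gives
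\[
W_{i+1}\le\big(1+C\ep(p,r_i)^\gamma\big)W_i .
\]
Multiplying these inequalities over the indices with $r_i>r$ proves \eqref{eq:main}.

By telescoping, $\sum_i\ep(p,r_i)\le2$. H\"older's inequality gives $S(r,R)\le2(1+\log_2(R/r))^{1-\gamma}$. If $r<R/8$, we obtain \eqref{eq:growth} from \eqref{eq:main} with $R/8$ in place of $R$. If $r\ge R/8$, then simply $\Phi_p(r)\le8^n\Phi_p(R)$.
\end{proof}

\section{The \texorpdfstring{$h$}{h}-principle and the counterexamples}\label{sec:ex}

In this section $s\in(0,2)$, $F\equiv0$ and $\LL=(-\Delta)^{s/2}$. The map $\T$ is a linear isomorphism of symmetric tensors, and $\T(g)=(n-s)g$.

\subsection{Proof of the \texorpdfstring{$h$}{h}-principle}

By Seeley \cite{Seeley}, $\LL$ is a classical pseudodifferential operator with principal symbol $|\zeta|^s$. For smooth $u$ put $\FF(u)=4\,\LL u\,du$. If $\psi^t$ is the flow of $X$, then
\begin{equation}\label{eq:firstvar}
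\frac{d}{dt}\Big|_{t=0}[u\circ\psi^{-t}]^2_{H^{s/2}}=-\int_M\FF(u)(X)\,dV=2\big\langle u,\big([X,\LL]+(\dive X)\LL\big)u\big\rangle .
\end{equation}
The operator on the right has order $s$ and principal symbol $|\zeta|^s\dive X-s|\zeta|^{s-2}\langle\nabla_\zeta X,\zeta\rangle$. By density, the last expression in \eqref{eq:firstvar} is the first variation of every $u\in H^{s/2}(M)$, and it is continuous in $u$. It vanishes when $X$ is a Killing field.

We call a smooth pair $(u,Q)$ \emph{balanced} if $\FF(u)+\dive\T(Q)=0$. For $\phi\in C^\infty(M)$ we write
\[
\mathcal I_\phi(u,Q)=\int_M\phi\,(2u\LL u+\tr Q)\,dV .
\]

\begin{lemma}\label{lem:wave}
Let $(u,Q)$ be balanced. Let $\alpha,\vartheta$ be smooth functions with $d\vartheta\ne0$ on the support of $\alpha$. Put $\nu=d\vartheta/|d\vartheta|$ and $w_\lambda=\alpha\,|\lambda\,d\vartheta|^{-s/2}\cos(\lambda\vartheta)$. Then there are balanced pairs $(u+w_\lambda,Q_\lambda)$ such that, as $\lambda\to\infty$,
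\[
Q_\lambda=Q-\alpha^2\nu\otimes\nu-\frac{\alpha^2\cos(2\lambda\vartheta)}{n-s}\,g+o(1)\quad\text{uniformly}.
\]
Moreover $[w_\lambda]^2_{H^{s/2}}\to\int\alpha^2dV$, and $\mathcal I_\phi(u+w_\lambda,Q_\lambda)\to\mathcal I_\phi(u,Q)$ for every $\phi$.
\end{lemma}

\begin{proof}
We use the expansion of a pseudodifferential operator on oscillating functions \cite[Chapter VIII]{Taylor}. For smooth $b$ supported in $\operatorname{supp}\alpha$ it reads
\[
\LL(be^{\pm i\lambda\vartheta})=e^{\pm i\lambda\vartheta}\big(\lambda^s|d\vartheta|^sb+\lambda^{s-1}b_\pm\big)+O(\lambda^{s-2})
\]
uniformly on $M$, with $b_\pm$ smooth and supported in $\operatorname{supp}b$. Hence
\[
\FF(w_\lambda)=d\big(\alpha^2\cos(2\lambda\vartheta)\big)+\omega_0+\operatorname{Re}\big(\omega_2e^{2i\lambda\vartheta}\big)+O(\lambda^{-1})
\]
for fixed smooth $1$-forms $\omega_0,\omega_2$ supported in $\operatorname{supp}\alpha$. In particular $\omega_0$ is the distributional limit of $\FF(w_\lambda)$. By \eqref{eq:firstvar} and the form of the principal symbol,
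\[
-\int\FF(w_\lambda)(X)\,dV\to\int\alpha^2\big(\dive X-s\langle\nabla_\nu X,\nu\rangle\big)dV .
\]
Thus $\omega_0=\dive\T(\alpha^2\nu\otimes\nu)$. The cross terms $\LL u\,dw_\lambda$ and $\LL w_\lambda\,du$ oscillate with amplitudes $\lambda^{1-s/2}$ and $\lambda^{s/2}$. Both are $o(\lambda)$, as $0<s<2$. Therefore
\[
\Omega_\lambda:=\FF(u+w_\lambda)-\FF(u)-\dive\big(\T(\alpha^2\nu\otimes\nu)+\alpha^2\cos(2\lambda\vartheta)\,g\big)
\]
is, up to a term tending to zero uniformly, a finite sum of terms $c_\lambda\,\omega\,e^{ij\lambda\vartheta}$. Here $j\ne0$, the numbers $c_\lambda$ are $o(\lambda)$, and $\omega$ is a fixed smooth form supported in $\operatorname{supp}\alpha$.

The form $\Omega_\lambda$ is orthogonal to the Killing fields, which make up the kernel of the elliptic operator $\dive\operatorname{sym}\nabla$. So $R_\lambda=\operatorname{sym}\nabla\,(\dive\operatorname{sym}\nabla)^{-1}\Omega_\lambda$ solves $\dive R_\lambda=\Omega_\lambda$. The solution operator has order $-1$. It is therefore bounded on $C^0$, and maps $\omega e^{ij\lambda\vartheta}$ to $O(\lambda^{-1})$. Hence $R_\lambda\to0$ uniformly, and we take $-\T^{-1}R_\lambda$ as the $o(1)$ term in $Q_\lambda$.

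The last two assertions hold because $w_\lambda\to0$ uniformly and $2w_\lambda\LL w_\lambda\to\alpha^2$ weakly.
\end{proof}

The oscillating multiple of $g$ is as large as the term that we subtract, and there is no pressure to absorb it. To keep $Q$ positive we add many small waves, and switch them off wherever the accumulated oscillation becomes large.

\begin{lemma}\label{lem:stage}
Let $(u,Q)$ be balanced with $Q>0$. Then there is a balanced pair $(u',Q')$ with $Q'>0$ and
\[
\int\tr Q'\,dV\le\frac23\int\tr Q\,dV,\qquad[u'-u]^2_{H^{s/2}}\le\int\tr Q\,dV .
\]
Moreover $\|u'-u\|_{L^\infty}$, and $|\mathcal I_\phi(u',Q')-\mathcal I_\phi(u,Q)|$ for finitely many given $\phi$, can be made arbitrarily small.
\end{lemma}

\begin{proof}
By Nash's decomposition \cite{Nash}, $\frac12Q=\sum_{j=1}^Ja_j^2\,\nu_j\otimes\nu_j$, where $\nu_j=d\vartheta_j/|d\vartheta_j|$, the $a_j$ and $\vartheta_j$ are smooth, and $d\vartheta_j\ne0$ on $\operatorname{supp}a_j$. Extend these data $J$-periodically in $j$. Choose $b>0$ with $Q\ge8b\,g$, and a smooth $0\le\chi\le1$ equal to $1$ on $[-b,b]$ and supported in $[-2b,2b]$.

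Let $N$ be large and $O_0=0$. For $j=1,\dots,NJ$, apply Lemma \ref{lem:wave} with phase $\vartheta_j$ and amplitude $\alpha_j$, where
\[
\alpha_j=N^{-1/2}a_j\,\chi(O_{j-1}),\qquad O_j=O_{j-1}+\frac{\alpha_j^2\cos(2\lambda_j\vartheta_j)}{n-s}.
\]
Each $\lambda_j$ is chosen large after the previous ones have been fixed. Up to an arbitrarily small uniform error, the final tensor is
\[
Q'=Q-\sum_{j=1}^{NJ}\alpha_j^2\,\nu_j\otimes\nu_j-O_{NJ}\,g .
\]
Below, $C$ is independent of $N$. The increments of $O_j$ are at most $C/N\le b$, and vanish where $|O_{j-1}|\ge2b$. So $|O_j|\le3b$, and $Q'>0$ because $\frac12Q-3bg\ge bg$.

For large $\lambda_j$ the $j$-th increment is almost orthogonal to $O_{j-1}$. Thus $\|O_j\|_{L^2}^2\le\|O_{j-1}\|^2_{L^2}+C/N^2$, and so $\|O_j\|^2_{L^2}\le C/N$. In particular $\chi(O_j)=1$ outside a set of volume $C/N$. It follows that $\|Q'-\frac12Q\|_{L^1}\le CN^{-1/2}$, which gives the bound on $\int\tr Q'$.

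In the same way, the waves are almost orthogonal in $H^{s/2}$. So $[u'-u]^2_{H^{s/2}}$ is as close as we wish to $\sum_j\int\alpha_j^2\le\frac12\int\tr Q$. The remaining assertions follow from Lemma \ref{lem:wave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
Fix smooth functions $\phi_1=1,\phi_2,\dots$ that are dense in $C^0(M)$. Given $k$, iterate Lemma \ref{lem:stage} starting from the balanced pair $(0,Q+g/k)$. We keep the total change of $u$ in $L^\infty$, and of each $\mathcal I_{\phi_i}$ with $i\le k$, below $1/k$. The tensors tend to zero in $L^1$, and the functions converge in $C^0\cap H^{s/2}$ to some $u_k$. By \eqref{eq:firstvar}, $u_k$ is stationary. Also $\|u_k\|_{L^\infty}\le1/k$, and
\[
2\langle\phi_iu_k,\LL u_k\rangle\to\int\phi_i\tr Q\,dV\qquad\text{for every }i.
\]
In particular the energies are bounded. For $\zeta=\phi_i\,\eta(z)$ with $\eta\in C_c^\infty([0,\infty))$, the extension equation gives
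\[
\int\zeta\,d\en_k=2\eta(0)\langle\phi_iu_k,\LL u_k\rangle-\int U_k\langle\nabla U_k,\nabla\zeta\rangle\,d\mm .
\]
The last term tends to zero because $|U_k|\le1/k$. The theorem follows by density.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

By Theorem \ref{thm:h}, it suffices to construct $Q\ge0$ with $\dive\T(Q)=0$, and to prove the two inequalities with $t^{s-n}\int_{B_t(p)}\tr Q\,dV$ in place of $\Phi_p(t)$ and without $\|u\|^2_{L^\infty}$. We will arrange that $\V_p(1/\delta)\ge1-C\delta$ with $\delta$ small. By Bishop--Gromov this implies \eqref{eq:AE}, after renaming $\delta$.

It is enough to treat $n=4$ in (i) and $n=2$ in (ii). In higher dimensions we take the product with a large flat torus and pull back $Q$. The divergence condition is preserved, and the estimates follow by Fubini's theorem.

Both examples use radial tensors. Consider a metric $d\rho^2+\sum_{i\ge1}A_i(\rho)^2\eta_i^2$, where the $\eta_i$ are the standard left-invariant orthonormal coframe of $S^1$ or of the unit sphere $S^3$. Put $\theta_0=d\rho$ and $\theta_i=A_i\eta_i$, and let
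\[
Q=e(\rho)\sum_{i\ge0}\omega_i(\rho)\,\theta_i^2,\qquad\omega_i\ge0,\quad\sum_{i\ge0}\omega_i=1,\quad\omega_0\le\tfrac12 .
\]
The eigenvalues of $\T(Q)$ are $T_i=(1-s\omega_i)e$, and $\dive\T(Q)=\big(T_0'+\sum_{i\ge1}\frac{A_i'}{A_i}(T_0-T_i)\big)d\rho$. So we may choose the weights $\omega_i$ freely, and then determine $e>0$ from
\begin{equation}\label{eq:ode}
\big(\log[(1-s\omega_0)e]\big)'=-\frac{s}{1-s\omega_0}\sum_{i\ge1}\frac{A_i'}{A_i}(\omega_i-\omega_0).
\end{equation}
Where all the weights are equal, $Q$ is a constant multiple of $g$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
\textbf{Step 1.} The metric. Let $r=\exp(-L)$. Take a smooth concave function $f$ with $f(\rho)=\rho$ near $0$ and
\[
f'(\rho)=1-2\delta-\frac{\delta\log\rho}{L}\quad\text{on }[r,1],\qquad f'\ge1-3\delta\quad\text{on }[0,1/\delta],
\]
which has slope $-1$ near its second zero. Fix a smooth, nonconstant, $1$-periodic function $h_0$ that vanishes near the integers and has $|h_0'|\le1/6$. Let $h(\rho)=\kappa h_0(\log\rho)$ on $[r,1]$ and $h=0$ elsewhere, where $\kappa=c_0\sqrt{\delta/L}$. The functions $A_1=f\exp(2h)$ and $A_2=A_3=f\exp(-h)$ define a smooth metric on $S^4$. Let $p$ be the pole $\rho=0$. Since $A_1A_2A_3=f^3$, we have $\V_p(1/\delta)\ge(1-3\delta)^3$.

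The Ricci tensor is diagonal in the coframe $\theta_i$, with
\begin{gather*}
\Ric_{00}=-\frac{A_1''}{A_1}-2\frac{A_2''}{A_2}=-3\frac{f''}{f}-6(h')^2,\qquad
\Ric_{11}=-\frac{A_1''}{A_1}-2\frac{A_1'A_2'}{A_1A_2}+2\frac{A_1^2}{A_2^4},\\
\Ric_{22}=\Ric_{33}=-\frac{A_2''}{A_2}-\frac{A_1'A_2'}{A_1A_2}-\frac{(A_2')^2}{A_2^2}+\frac{4A_2^2-2A_1^2}{A_2^4}.
\end{gather*}
For $h\equiv0$ the tangential entries equal $-f''/f+2(1-(f')^2)/f^2$. So $\Ric\ge0$ outside $[r,1]$. On $[r,1]$,
\[
\rho^2\Ric_{00}\ge3\delta/L-C\kappa^2,\qquad\rho^2\Ric_{ii}\ge2\delta-C\kappa\quad(i\ge1).
\]
Hence $\Ric\ge0$ if $c_0$ is a small constant and $L$ is large.

\textbf{Step 2.} The tensor. On $[r,1]$ take
\[
\omega_0=0,\qquad\omega_1=\tfrac13+2h_0'(\log\rho),\qquad\omega_2=\omega_3=\tfrac13-h_0'(\log\rho).
\]
On $[r/2,r]$ and $[1,2]$ interpolate to $\omega_i=1/4$, and keep these values elsewhere. Then $Q$ is smooth on $S^4$. On $[r,1]$, equation \eqref{eq:ode} becomes
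\[
\big(\log(f^se)\big)'=-6s\kappa\,h_0'(\log\rho)^2/\rho .
\]
Normalize $e(1)=1$, and put $c_1=6s\int_0^1(h_0')^2>0$. With constants independent of $L$, we get $e\asymp\max\{\rho,r\}^{-s-c_1\kappa}$ on $[0,1]$. Since $s+c_1\kappa<3$ for large $L$,
\[
\int_{B_1(p)}e\,dV\asymp1,\qquad r^{s-4}\int_{B_r(p)}e\,dV\asymp r^{-c_1\kappa}=\exp\big(c_0c_1\sqrt{\delta L}\big).\qedhere
\]
\end{proof}

In the second example the energy concentrates on a segment whose ends are held in place by two smoothed cone points.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
\textbf{Step 1.} The metric. Take a convex polygon with a side $[q_1,q_2]$ of length $r/2$ and angles $\pi-\alpha/2$ at $q_1$ and $q_2$. Let $p$ be the midpoint of this side. We require that the sides not containing $q_1$ or $q_2$ lie at distance more than $2/\delta$ from $p$. The double of the polygon is a flat sphere with cone points, with angle defect $\alpha$ at $q_1$ and $q_2$. Replace the $\epsilon$-neighborhood of each cone point by a smooth, rotationally symmetric cap of nonnegative curvature and diameter $O(\epsilon)$. For $\alpha>0$ small and fixed, and all small $\epsilon$, we have $\V_p(1/\delta)\ge1-\delta$. In what follows, constants are independent of $\epsilon$.

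\textbf{Step 2.} The segment. Use flat coordinates in which the side is $[0,r/2]\times\{0\}$, and let
\[
T=\epsilon^{-1}\varphi(x_2/\epsilon)\,\psi(x_1/\epsilon)\,\psi\big((r/2-x_1)/\epsilon\big)\,dx_1^2 .
\]
Here $\varphi\in C_c^\infty(-1,1)$ is even and nonnegative with integral $1$, and $\psi$ increases smoothly from $0$ to $1$ on $[2,3]$. Since $s>1$, the tensor $\T^{-1}(dx_1^2)=\frac1s\big(\frac{1}{2-s}g-dx_1^2\big)$ is positive, so $\T^{-1}T\ge0$. The form $\dive T$ has one piece in each flat annulus $\mathcal A_i=\{\epsilon<\rho_i<4\epsilon\}$, where $\rho_i$ is the cone distance to $q_i$. This piece has zero torque about $q_i$, because $\varphi$ is even.

We claim that it equals $\dive R_i$ for a smooth symmetric tensor $R_i$ compactly supported in $\mathcal A_i$. Recall the classical fact that, in a connected open subset of $\R^2$, a smooth compactly supported $1$-form with zero integral and zero torque is the divergence of a smooth compactly supported symmetric tensor. So within a sector of $\mathcal A_i$, a form with zero torque about $q_i$ is determined modulo such divergences by its integral $\mathbf v\in\R^2$. Moving the form once around $\mathcal A_i$, through overlapping sectors, replaces $\mathbf v$ by $\mathrm{Rot}_\alpha\mathbf v$. Hence every torque-free form in a sector whose integral lies in the range of $\mathrm{Id}-\mathrm{Rot}_\alpha$ is a divergence in $\mathcal A_i$. This range is all of $\R^2$, which proves the claim. By scaling, we can take $|R_i|\le C/\epsilon$.

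\textbf{Step 3.} Restoring positivity. Let $Q_i$ be the radial tensor about $q_i$ with weights $\omega_0=\omega_1=1/2$ for $\rho_i\le4\epsilon$ and for $\rho_i\ge r/4$, and $\omega_0=0$, $\omega_1=1$ on $[8\epsilon,r/8]$, interpolated monotonically in between. Normalize it so that $Q_i=\Lambda\epsilon^{-1}g$ on the cap and on $\mathcal A_i$. By \eqref{eq:ode},
\[
\tr Q_i\le C\Lambda\,\epsilon^{s-1}\rho_i^{-s}\qquad\text{for }4\epsilon\le\rho_i\le r/4,
\]
and $Q_i$ extends to the rest of the surface as a constant multiple of $g$. Since $1<s<2$, we get $\int\tr Q_i\,dV\to0$ as $\epsilon\to0$.

For $\Lambda$ large and independent of $\epsilon$, the tensor
\[
Q=\T^{-1}(T-R_1-R_2)+Q_1+Q_2
\]
is nonnegative, and $\dive\T(Q)=0$. As $\epsilon\to0$, the mass of $\tr Q\,dV$ in $B_{r/2}(p)$ tends to $r/(4-2s)$, and its mass outside this ball tends to zero. Thus the ratio of $r^{s-2}\int_{B_r(p)}\tr Q\,dV$ to $\int_{B_1(p)}\tr Q\,dV$ tends to $r^{s-2}$.
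\end{proof}

\end{document}
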